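\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tPhi}{\widetilde{\Phi}^{(m)}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bh}{{\bf h}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}\nopagebreak}
\newcommand{\stat}[1]{\par\medskip{\sc #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf A SHORT PROOF THAT THE HIERARCHY OF FREENESS\\
APPROXIMATES CONDITIONAL FREENESS}\\[20pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\tPhi\circ j^{(m)}$, $m\in{\bf N}$, be Lenczewski's $m$-free product
states, built from tensor products of Boolean extensions of states
$\phi_l,\psi_l$, $l\in I$. We give a short proof of his theorem that
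$\tPhi\circ j^{(m)}$ coincides with the conditionally free product
$*_{l\in I}(\phi_l,\psi_l)$ on alternating products of at most $2m$ elements.
We expand a centered moment according to the tensor levels occupied by its
letters and show that all terms but one vanish. The proof works with one fixed
$m$, covers all index sets $I$ at once, and rests on a single identity for
Boolean extensions. Finally, we compute the error for products of $2m+1$
elements, which shows that the bound $2m$ is optimal.
\end{abstract}

\sect{1. Introduction}

Our purpose is to prove, by a direct check of the definition of conditional
freeness, the main theorem of Lenczewski's paper [Len1].

That theorem reduces the conditionally free product of states [B-L-S], and with
it the free product [Av, Voi] and the Boolean product, to tensor products. One
adjoins a separator $t$ to each algebra $\cA_l$, takes $m$ copies of each
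enlarged algebra, and maps $*_{l\in I}\cA_l$ into the tensor product of all
these copies by an explicit homomorphism $j^{(m)}$. The assertion is that a
tensor product state $\tPhi$ then reproduces all conditionally free moments of
length $n\leq 2m$ [Len1, Theorems 4.1 and 4.5].

The proof in [Len1] compares different members of this hierarchy. It introduces
maps which integrate out the last tensor sites, and establishes a factorization
formula by induction on $m$. An inclusion--exclusion recurrence and a second
induction, involving three families of auxiliary operators, give the theorem
for $n\leq m+1$. A third induction gives the ``pyramidal formula'', which
reaches $n\leq 2m$ by comparing the $m$-th state with the $(2m-1)$-th. This is
written out for two algebras, and the general case is stated without proof.

Later treatments add structure to the model. Franz, Lenczewski and
Sch\"{u}rmann [F-L-S] constructed its GNS representation, in which one can take
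$m=\infty$ (we rely on the accounts of that preprint in [F-L] and [Len2]).
Franz and Lenczewski used this representation to reprove the pyramidal formula
[F-L, Proposition 2.2]. In [Len3], free random variables are realized as
infinite series in an algebra of monotone closed operators.

The present proof needs no auxiliary operators, no comparison of different
values of $m$, no representation and no closure. We call the $k$-th copies of
the algebras the $k$-th {\it level}, and we treat the constant term of an
element as its copy on one more level, $m+1$. A single formula then describes
$j^{(m)}$ on all of $\cA_l$, in particular on $\psi_l$-centered elements. A
centered moment becomes a sum over the ways of assigning levels to its letters,
and two observations evaluate this sum.

\begin{itemize}
\item[(i)] A letter on the highest occupied level is cut off by the separators
of its neighbours. If that level is one of $2,\ldots,m$, the term vanishes
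because the letter is centered.
\item[(ii)] A term with a letter on level $k+1$ vanishes unless level $k$
carries at least two letters. Reaching level $m+1$ therefore takes $2m+1$
letters.
\end{itemize}

\noindent
For $n\leq 2m$ this leaves the term with all letters on level $1$, and its value
is the one prescribed by conditional freeness.

The ingredients have precedents. The model, the orthogonality of the
projections $p_{l,k}$ below and the expansion over levels come from [Len1].
That a complete family of such projections makes the embedding unital is
pointed out, for $m=\infty$, in [Len3]. Separation as in (i) is used on the
last level in [Len1, Lemma 3.2], for pair partitions in
[F-L, Lemmas 3.2 and 3.4], and for conditionally monotone independence in
[Len4, Section 3]. The cancellation behind (ii) is the one behind the pyramidal
formula. The simplification comes from centering first, with the help of the
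extra level, from applying separation on the highest level occupied in each
individual term, and from counting letters instead of tracking their positions.

Section 2 describes the model. In Section 3 we prove (i) and (ii), and in
Section 4 we deduce the theorem. Section 5, which is not part of that proof,
treats products of length $2m+1$.

\sect{2. Preliminaries}

Let $I$ be any non-empty set and let $\cA_l={\bf C}\one\oplus\cA_l^0$, $l\in I$,
be unital *-algebras, where $\cA_l^0$ is a *-subalgebra. This includes the
unital free *-algebras of [Len1], with $\cA_l^0$ spanned by the non-empty words.
The constant term $\epsilon_l:\cA_l\rightarrow{\bf C}$, given by
$\epsilon_l(\one)=1$ and $\epsilon_l|_{\cA_l^0}=0$, is a unital *-homomorphism.
Units are identified in all free products, and $[m]=\{1,\ldots,m\}$.

A product $a_1\ldots a_n$, where $a_i\in\cA_{l_i}$, is {\it alternating} if
$l_i\neq l_{i+1}$ for all $i<n$. Given states $\phi_l,\psi_l$ on $\cA_l$, their
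{\it conditionally free product} $\phi=*_{l\in I}(\phi_l,\psi_l)$ [B-L-S] is the
linear functional on $*_{l\in I}\cA_l$ such that $\phi(\one)=1$ and
$$
\phi(a_1\ldots a_n)=\phi_{l_1}(a_1)\ldots\phi_{l_n}(a_n)
$$
for every alternating product which is {\it centered}, meaning that
$\psi_{l_i}(a_i)=0$ for all $i$.

Let $\tA_l$ be obtained by freely adjoining to $\cA_l$ a projection $t=t^*=t^2$.

\stat{Definition 2.0.}
{\it The Boolean extension of a state $\omega$ on $\cA_l$ is the linear
functional $\tom$ on $\tA_l$ given by $\tom(\one)=\tom(t)=1$ and
$$
\tom(t^{\alpha}b_1tb_2\ldots tb_rt^{\beta})=\omega(b_1)\ldots\omega(b_r)
$$
for $b_1,\ldots,b_r\in\cA_l^0$ and $\alpha,\beta\in\{0,1\}$.}
\medskip

We will only use that $\tom$ extends $\omega$ and satisfies
\begin{equation}\label{sep}
\tom(xty)=\tom(x)\,\tom(y),\qquad x,y\in\tA_l
\end{equation}
(cf.\ [Len4, Section 2]). This identity can be read off from the definition
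when $x,y$ are among the spanning words listed there, and both sides are
bilinear. In particular, $\tom(tx)=\tom(xt)=\tom(x)$.

Fix $m\in{\bf N}$ and put
$$
\tA^{(m)}=\bigotimes_{l\in I}\tA_l^{\otimes m},\qquad
\tPhi=\bigotimes_{l\in I}
\left(\widetilde{\phi}_l\otimes\widetilde{\psi}_l^{\otimes(m-1)}\right).
$$
The tensor factors are labelled by {\it sites} $(l,k)\in I\times[m]$, and $k$ is
the {\it level} of the site. If $I$ is infinite, we take the span of those
simple tensors whose entries are $\one$ or $t$ at all but finitely many sites.
In every case simple tensors are multiplied site by site, and $\tPhi$ sends a
simple tensor to the product of the values of its entries, almost all of which
equal $1$.

For $a\in\cA_l$ and $k\in[m]$, let $a(k)$ be the simple tensor with $a$ at site
$(l,k)$ and $\one$ elsewhere. Let $q_{l,k}$ be the simple tensor with $t$ at all
sites $(r,s)$ such that $r\neq l$ and $s\geq k$, and with $\one$ elsewhere. We
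complete this notation by
$$
a(m+1)=\epsilon_l(a)\one,\qquad q_{l,m+1}=\one,\qquad q_{l,0}=0,
$$
and we set $p_{l,k}=q_{l,k}-q_{l,k-1}$ for $k\in[m+1]$.

\stat{Proposition 2.1.}
{\it There is a unique unital *-homomorphism
$j^{(m)}:*_{l\in I}\cA_l\rightarrow\tA^{(m)}$ such that}
\begin{equation}\label{j}
j^{(m)}(a)=\sum_{k=1}^{m+1}a(k)\,p_{l,k},\qquad a\in\cA_l,\; l\in I.
\end{equation}
\pf
Fix $l$. Since $q_{l,k}q_{l,h}=q_{l,\min(k,h)}$, the $p_{l,k}$ are mutually
orthogonal projections with sum $\one$. They commute with all $a(h)$,
$a\in\cA_l$, and each map $a\mapsto a(k)$ is a unital *-homomorphism. Hence so
is the map (\ref{j}) on $\cA_l$, and the universal property of the free product
applies.
\epf

\stat{Remark.}
The functional $\tPhi\circ j^{(m)}$ is exactly the $m$-free product state of
[Len1]. Indeed, for a generator $a$ of a free *-algebra $\cA_l$ we have
$a(m+1)=0$, so (\ref{j}) can be rewritten as
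$$
j^{(m)}(a)=\sum_{k=1}^{m}\left(a(k)-a(k+1)\right)q_{l,k},
$$
which is the formula of [Len1, Definitions 2.1 and 4.4]. The relation $t^2=t$ is
not imposed there, but Boolean extensions by definition treat all positive
powers of $t$ alike, so the tensor product state factors through the quotient
by this relation at every site. In the quotient the two unital homomorphisms
agree on generators, hence everywhere.

\stat{Example.}
For $m=1$, $I=\{1,2\}$ and $a\in\cA_1$, formula (\ref{j}) reads
$$
j^{(1)}(a)=a\otimes t+\epsilon_1(a)\,\one\otimes(\one-t).
$$

\sect{3. Factorization Lemmas}

Fix an alternating product $a_1\ldots a_n$, where $n\geq 1$ and
$a_i\in\cA_{l_i}$. We call its factors {\it letters}. By (\ref{j}),
\begin{equation}\label{sum}
\tPhi\circ j^{(m)}(a_1\ldots a_n)=\sum_{\bk\in[m+1]^n}M(\bk),
\end{equation}
where $M(\bk)=\tPhi\left(a_1(k_1)p_{l_1,k_1}\ldots a_n(k_n)p_{l_n,k_n}\right)$.
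Writing each $p$ as a difference of two $q$'s gives, for fixed $\bk$,
\begin{equation}\label{signs}
M(\bk)=\sum_{\bh}(-1)^{\sum_i(k_i-h_i)}\,\tPhi(X_{\bh}),\qquad
X_{\bh}=a_1(k_1)q_{l_1,h_1}\ldots a_n(k_n)q_{l_n,h_n},
\end{equation}
where each $h_i$ runs over $\{k_i-1,k_i\}\setminus\{0\}$.

Each $X_{\bh}$ is a simple tensor, whose entries are written from left to right
as follows. The $i$-th factor $a_i(k_i)q_{l_i,h_i}$ writes $t$ at all sites
$(r,s)$ with $r\neq l_i$ and $s\geq h_i$, and it writes $a_i$ at site
$(l_i,k_i)$. If $k_i=m+1$, it contributes the scalar $\epsilon_{l_i}(a_i)$
instead of writing $a_i$.

\stat{Lemma 3.0.}
{\it Suppose that $a_1\ldots a_n$ is centered and let $K=\max_i k_i$. Then}
$$
M(\bk)=
\begin{cases}
\phi_{l_1}(a_1)\ldots\phi_{l_n}(a_n) & \text{\it if } K=1,\\
0 & \text{\it if } 2\leq K\leq m.
\end{cases}
$$
\pf
Let $k_i=K\leq m$ and consider any $X_{\bh}$. A neighbour $u=i\pm1\in[n]$ has
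$l_u\neq l_i$ and $h_u\leq k_u\leq K$, so the $u$-th factor writes $t$ at site
$(l_i,K)$. In the entry at this site, $a_i$ therefore has on each side either
$t$ or the end of the word. By (\ref{sep}), the expectation of $a_i$ splits off
as a factor of $\tPhi(X_{\bh})$.

If $K\geq 2$, this factor is $\psi_{l_i}(a_i)=0$. If $K=1$, then (\ref{signs})
has the single term $\bh=(1,\ldots,1)$, and every letter $a_i$ splits off, with
the value $\phi_{l_i}(a_i)$.
\epf

\stat{Lemma 3.1.}
{\it Let $k\in[m]$. If $k+1$ occurs in $\bk$ and $k$ occurs at most once, then
$M(\bk)=0$.}
\pf
Choose $i$ with $k_i=k+1$ and pair the terms of (\ref{signs}) by switching $h_i$
between $k$ and $k+1$. Paired terms have opposite signs, and their tensors
differ only by factors $t$ at sites of level $k$. The entry at such a site
contains at most one letter, so it has the form $t^{\alpha}$ or
$t^{\alpha}a_ut^{\beta}$. By (\ref{sep}), its value does not depend on
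$\alpha,\beta\geq 0$. Hence paired terms cancel.
\epf

\sect{4. Main Theorem}

\stat{Theorem 4.0} (Lenczewski).
{\it For every $m\in{\bf N}$, the functional $\tPhi\circ j^{(m)}$ and the
conditionally free product $\phi=*_{l\in I}(\phi_l,\psi_l)$ take the same value
on every alternating product $a_1\ldots a_n$ with $n\leq 2m$.}
\pf
Suppose first that the product is centered. If $M(\bk)\neq 0$ and $m+1$ occurs
in $\bk$, then Lemma 3.1, applied to $k=m,m-1,\ldots,1$ in turn, shows that each
of these $m$ values occurs at least twice. This requires $n\geq 2m+1$. Thus only
tuples in $[m]^n$ contribute to (\ref{sum}), and Lemma 3.0 gives
$$
\tPhi\circ j^{(m)}(a_1\ldots a_n)
=\phi_{l_1}(a_1)\ldots\phi_{l_n}(a_n)=\phi(a_1\ldots a_n).
$$

The general case follows by the usual centering. Put
$a_i^{\circ}=a_i-\psi_{l_i}(a_i)\one$. After merging neighbours from the same
algebra, $a_1\ldots a_n-a_1^{\circ}\ldots a_n^{\circ}$ is a linear combination of
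$\one$ and alternating products of length less than $n$. Both functionals send
$\one$ to $1$, and they agree on the shorter products by induction on $n$.
\epf

\stat{Corollary 4.1.}
{\it For each $x\in *_{l\in I}\cA_l$ we have $\tPhi\circ j^{(m)}(x)=\phi(x)$ for
all sufficiently large $m$. In particular, $\phi$ is the pointwise limit of the
$m$-free product states.}
\pf
The element $x$ is a finite linear combination of $\one$ and alternating
products.
\epf

Taking the $\cA_l$ to be free *-algebras and the $a_i$ to be words, we obtain
Theorems 4.0, 4.1 and 4.5 and Corollary 4.3 of [Len1]. The two extensions
indicated in that paper, to uncountable $I$ and to all *-algebras of the form
${\bf C}\one\oplus\cA_l^0$, are covered as well.

\sect{5. Optimality of the Bound}

At length $2m+1$ only one further term of (\ref{sum}) can survive. For $a\in\cA_l$
and $b\in\cA_r$, put $c_k(a,b)=0$ if $l\neq r$, and otherwise
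$$
c_k(a,b)=\omega(ab)-\omega(a)\omega(b),
$$
where $\omega=\phi_l$ for $k=1$ and $\omega=\psi_l$ for $k\geq 2$.

\stat{Proposition 5.0.}
{\it For every alternating product of length $n=2m+1$,}
$$
\left(\tPhi\circ j^{(m)}-\phi\right)(a_1\ldots a_n)
=\left(\epsilon_{l_{m+1}}-\psi_{l_{m+1}}\right)(a_{m+1})
\prod_{k=1}^{m}c_k(a_k,a_{n+1-k}).
$$
\pf
Adding a constant to a letter changes neither side (for the left-hand side this
is Theorem 4.0), so we may assume that the product is centered. By Lemma 3.0,
the left-hand side is then the sum of $M(\bk)$ over the tuples containing $m+1$.

Let $\bk$ be such a tuple with $M(\bk)\neq 0$. By Lemma 3.1, the value $m+1$
occurs once and each $k\in[m]$ occurs exactly twice, say at positions $u<v$. If
$k_i=k+1$, the pairing in the proof of that lemma still cancels all terms unless
the additional $t$ falls between two letters at the same site. Hence $l_u=l_v$
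and $u<i<v$. It follows that
$$
\bk=(1,\ldots,m,m+1,m,\ldots,1)\qquad\text{and}\qquad
l_k=l_{n+1-k}\;\text{ for } k\in[m].
$$
If the second condition fails, both sides of the formula vanish.

Otherwise, for this $\bk$, the entry of $X_{\bh}$ at site $(l_k,k)$ is
$t^{\alpha}at^{\gamma}bt^{\beta}$, where $a=a_k$, $b=a_{n+1-k}$ and $\gamma$ is
the number of indices $i$ with $k_i=k+1$ and $h_i=k$. All other sites carry
powers of $t$. The sum (\ref{signs}) is thus $\epsilon_{l_{m+1}}(a_{m+1})$ times
a product of $m$ signed sums, one for each level. The $k$-th of them is
$\omega(ab)-\omega(a)\omega(b)$ if $k=m$, and
$\omega(ab)-2\omega(a)\omega(b)+\omega(a)\omega(b)$ if $k<m$. In both cases it
equals $c_k(a,b)$.
\epf

\stat{Example.}
For $l=1,2$, let $\cA_l$ be the unital free *-algebra on one generator $x_l$,
and let $\phi_l=\psi_l$ be the average of the *-characters $x_l\mapsto 0$ and
$x_l\mapsto 2$. Then $x_l$ has mean $1$ and variance $1$. On the word
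$x_1x_2x_1\ldots x_2x_1$ of length $2m+1$ the difference in Proposition 5.0
equals $-1$. Thus the bound $2m$ in Theorem 4.0 cannot be raised for any $m$.

\sect{References}

\noindent
[Av] {\sc D.~Avitzour}, {\it Free products of $C^*$-algebras},
Trans. Amer. Math. Soc. {\bf 271} (1982).

\smallskip\noindent
[B-L-S] {\sc M.~Bo\.{z}ejko, M.~Leinert, R.~Speicher},
{\it Convolution and limit theorems for conditionally free random variables},
Pacific J. Math. {\bf 175} (1996), 357--388.

\smallskip\noindent
[F-L] {\sc U.~Franz, R.~Lenczewski},
{\it Limit theorems for the hierarchy of freeness}, arXiv:math/0103032.

\smallskip\noindent
[F-L-S] {\sc U.~Franz, R.~Lenczewski, M.~Sch\"{u}rmann},
{\it The GNS construction for the hierarchy of freeness}, preprint, 1998.

\smallskip\noindent
[Len1] {\sc R.~Lenczewski},
{\it Unification of independence in quantum probability}, arXiv:math/0103031.

\smallskip\noindent
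[Len2] {\sc R.~Lenczewski},
{\it Filtered random variables, bialgebras and convolutions},
arXiv:math/0103034.

\smallskip\noindent
[Len3] {\sc R.~Lenczewski},
{\it Reduction of free independence to tensor independence},
arXiv:math/0210358.

\smallskip\noindent
[Len4] {\sc R.~Lenczewski},
{\it Conditionally monotone independence and the associated products of graphs},
arXiv:1903.10819.

\smallskip\noindent
[Voi] {\sc D.~Voiculescu},
{\it Symmetries of some reduced free product $C^*$-algebras},
Lecture Notes in Math. {\bf 1132}, Springer, Berlin, 1985, 556--588.

\end{document}
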